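\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dG}{d\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{The Limiting Charge of Relativistic Atoms Beyond Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pseudo-relativistic atom with a point nucleus is stable only if $Z\alpha\le2/\pi$. We study the full many-electron Hamiltonian for $2/\pi<Z\alpha<\pi/2$ and a nucleus of radius $R$, as $\alpha\to0$ and uniformly in $R$. We prove that the collapsing electrons screen the nucleus according to an explicit flow in $\alpha\log(1/R)$. As $R\to0$, the remaining charge is the critical one, $2/(\pi\alpha)$, up to $O(Z^{2/3})$. The other electrons have the Thomas--Fermi energy of the screened charge.
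\end{abstract}

\section{Introduction}

\subsection{Primer on large pseudo-relativistic atoms}
We use units in which $\hbar=c=m=1$. Lieb and Simon \cite{LS} proved that a non-relativistic atom with nuclear charge $Z$ and at least $Z$ electrons has energy $-C_{TF}\alpha^2Z^{7/3}(1+o(1))$. Here $C_{TF}$ is the Thomas--Fermi constant and $\alpha$ is the fine structure constant.

With the kinetic energy $\sqrt{p^2+1}-1$, the energy is finite only for $Z\alpha\le2/\pi$, because Kato's inequality $|p|\ge2/(\pi|x|)$ is sharp \cite{H}. Under this restriction the leading term is unchanged \cite{OS}, and the Scott correction is known \cite{FSW,SSS}. Erd\H{o}s, Fournais, and Solovej \cite{EFS} included self-generated magnetic fields below the critical coupling, and Bley and Fournais \cite{BF} reached $Z\alpha=2/\pi$. The energy asymptotics for Dirac models \cite{HS,MS} also stop at or before the corresponding critical coupling.

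\subsection{The limiting charge}
Beyond criticality the nucleus must be given a radius $R$, and electrons fall toward it as $R\to0$. It has long been predicted that the collapse arrests itself: the fallen electrons should screen the nucleus exactly down to the critical charge. For Dirac electrons this goes back to M\"uller and Rafelski \cite{MR} and to G\"artner, Heinz, M\"uller, and Greiner \cite{GHMG}. For impurities in graphene, Shytov, Katsnelson, and Levitov \cite{SKL} proposed a flow equation for the screened charge; see also \cite{N}. These are mean-field arguments, and we know of no proof for a many-body Hamiltonian. We give one for the pseudo-relativistic atom.

\subsection{The supercritical atom}
Let $\mu$ be a bounded radial probability density supported in the unit ball. Put $V=\mu*|x|^{-1}$ and $V_R(x)=R^{-1}V(x/R)$. Let $\mathfrak h=L^2(\mathbb R^3;\mathbb C^2)$, and let $E(N)$ be the infimum of the spectrum of
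\begin{equation}\label{ham}
\sum_{i=1}^N\Big(\sqrt{p_i^2+1}-1-Z\alpha V_R(x_i)\Big)+\alpha\sum_{i<k}\frac1{|x_i-x_k|}
\end{equation}
on $\bigwedge^N\mathfrak h$, where $Z$ is an integer. The \emph{core} consists of the electrons bound by more than $2mc^2$. Precisely, let $N_c$ be any minimizer of $E(N)+2N$ over $0\le N\le Z$, and put
\[
Z_{\rm eff}=Z-N_c .
\]
For $y>2/\pi$, define $s(y)>0$ by $s\coth(\pi s/2)=y$, and put $s(y)=0$ otherwise. Let $y_\nu$ solve
\begin{equation}\label{flow}
y_\nu'(\tau)=-\frac2\pi\,s\big(y_\nu(\tau)\big),\qquad y_\nu(0)=\nu>\frac2\pi .
\end{equation}
Since $s$ vanishes like a square root at $2/\pi$, the solution reaches $2/\pi$ in finite time and stays there.

\begin{theorem}[Limiting charge]\label{main}
Fix $\bar\nu\in(2/\pi,\pi/2)$ and let $2/\pi<Z\alpha\le\bar\nu$. Then, uniformly in $Z$,
\begin{equation}\label{main1}
\lim_{\alpha\to0}\ \sup_{0<R\le1}\Big|\alpha Z_{\rm eff}-y_{Z\alpha}\big(\alpha\log(1/R)\big)\Big|=0 .
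\end{equation}
Moreover, there are $C,\alpha_0>0$, depending only on $\mu$ and $\bar\nu$, such that for $\alpha\le\alpha_0$,
\begin{equation}\label{main2}
\limsup_{R\to0}\Big|Z_{\rm eff}-\frac2{\pi\alpha}\Big|\le CZ^{2/3}.
\end{equation}
\end{theorem}

\begin{theorem}[Thomas--Fermi energy beyond criticality]\label{TF}
Under the same assumptions there is $R_0>0$ such that, as $\alpha\to0$,
\[
E(Z)=E(N_c)-C_{TF}\,\alpha^2Z_{\rm eff}^{7/3}\,(1+o(1)),
\]
uniformly in $Z$ and in $0<R\le R_0$.
\end{theorem}

In the point limit, the outer electrons therefore have, to leading order, the energy of the critical atom, whatever $Z$ and $\mu$ are.

Let us state the limits of these results. They concern atoms without magnetic field, and they do not identify the Scott term of the outer electrons. The value $\pi/2$ is where angular momentum one becomes supercritical. At $\alpha=1/137$ our range would be $88\le Z\le215$, but we do not compute $\alpha_0$. Complete screening requires radii exponentially small in $1/\alpha$.

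The difficulty is that the core extends over a number of length scales of order $1/\alpha$. Its last electrons are bound exponentially more weakly than its first, so an expansion of the total energy in powers of $\alpha$ cannot count them. Nor do the scales decouple, since the inner electrons impose a boundary condition which is felt at all distances. We therefore lower an infrared cutoff step by step, and compare the resolvent with that of non-interacting electrons. The part of the error that does not decay in one step is a one-body operator, and we absorb it into the comparison system. The rest contracts.

This strategy follows Wilson's treatment of impurity problems \cite{W}. Rigorous inductions on scales in field theory are found in \cite{BFS,P}, and the rotation in Section \ref{contract} is of Schrieffer--Wolff type \cite{SW}.

\section{Analytical tools}

Put $\nu=Z\alpha$. On the fermionic Fock space $\cF(\mathfrak h)$ we consider the massless operator
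\[
K=\dG(|p|-\nu V)+\alpha\sum_{i<k}|x_i-x_k|^{-1}.
\]
Statements about interacting operators always refer to the sectors $N\le Z$, and inequalities are meant in the sense of forms. Let $e$ be the infimum of $K$ on these sectors. Constants $c,C$ depend only on $\mu$ and $\bar\nu$, unless a subscript or the text says otherwise.

We write $\|\cdot\|_2$ and $\|\cdot\|_4$ for Schatten norms. By the Pauli principle, $\|\dG(A)\|\le\tr|A|$, and $\|\dG(A)\|\le N^{1/2}\|A\|_2$ on $N$ particles. We also use Daubechies' inequality \cite{D}: $\dG(\chi(|p|-u)\chi)\ge-C\int u^4$ for functions $u\ge0$ and $0\le\chi\le1$.

Let $P_\rho=1(|p|\ge\rho)$, $Q_\rho=1-P_\rho$, and $1_\rho=P_\rho-P_{2\rho}$. The letters $\rho,\sigma$ denote powers of two. If $u$ has a momentum-space kernel bounded by $C|p-q|^{-2}$, then
\begin{equation}\label{dyadic}
\|1_\rho\,u\,1_\sigma\|_4\le C\frac{(\rho\sigma)^{3/2}}{\max(\rho,\sigma)^2}.
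\end{equation}
If $\rho$ and $\sigma$ differ by a factor of at least four, this holds even for $\|\cdot\|_2$, by integration. Otherwise it follows by scaling, because the iterated kernel $|p-q|^{-1}$ is locally square integrable.

Put $[u]_\ep=u-P_\ep uP_\ep$ and $\omega_\ep=\min(|p|,\ep^{3/2}|p|^{-1/2})$. For $u=V$ or $u=|x-y|^{-1}$, and every $\eta>0$,
\begin{equation}\label{inf}
\pm\dG([u]_\ep)\le\eta\,\dG(\omega_\ep)+C_\eta\ep .
\end{equation}
Indeed, scale to $\ep=1$. By \eqref{dyadic}, $\omega_1^{-1/2}P_1uQ_1\omega_1^{-1/2}$ has bounded $4$-norm. It is thus an operator of small norm plus one of bounded rank. For $Q_1uQ_1$, the part of $u$ within distance one of its center is trace class, and Daubechies' inequality applies to the rest.

Fix a power of two $\ep_0\ge\max(1,4\|V\|_\infty)$. Let $\ep_j=\ep_0M^{-j}$, where $M$ is a large power of two. Let $K_j$ be the restriction of the form $K$ to $\cF_j=\cF(P_{\ep_j}\mathfrak h)$, and let $e_j$ be its infimum. We also write $K_j$ for $K_j\otimes1$ on $\cF(\mathfrak h)=\cF_j\otimes\cF(Q_{\ep_j}\mathfrak h)$. The next two lemmas are proved in Section \ref{manybody}.

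\begin{lemma}[A priori bounds]\label{apriori}
We have $\dG(\omega_\rho)\le C(K-e+\rho)$ and $e\le e_j\le e+C\ep_j$. Moreover,
\begin{equation}\label{lower}
K-e_j\ge\tfrac12(K_j-e_j)+\tfrac12\dG(|p|Q_{\ep_j})-C\ep_j .
\end{equation}
\end{lemma}

\begin{lemma}[Screening]\label{screen}
On the $N$-particle sector of $\cF_{j+1}$,
\[
\pm\Big(K_{j+1}-K_j-\dG(|p|Q_{\ep_j})+\big(\nu-\alpha(N-1)\big)\dG([V]_{\ep_j})\Big)\le CM\alpha^{1/3}(K_{j+1}-e+\ep_j).
\]
\end{lemma}

We turn to one-body operators. In angular momentum $\ell$ and the variable $t=\log|p|$, the operator $|p|^{-1/2}|x|^{-1}|p|^{-1/2}$ is convolution with $q_\ell(t)$. Here $\pi q_\ell(t)$ is the Legendre function of the second kind of degree $\ell$ at $\cosh t$. These kernels decay exponentially, $0\le q_{\ell+1}\le q_\ell$, and
\begin{equation}\label{mellin}
\int q_0(t)e^{-i\xi t}dt=\frac{\tanh(\pi\xi/2)}{\xi},\qquad\int q_1(t)\,dt=\frac2\pi .
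\end{equation}
Fix $0<\theta\le1/160$ with $\bar\nu\int q_1e^{\theta t}dt<1$. Put $a=\frac12-\theta$, and fix $\nu_-$ with $\theta\cot(\pi\theta/2)<\nu_-<2/\pi$.

An operator on $P_{\ep_j}\mathfrak h$ is \emph{$\gamma$-admissible at level $j$} if it is the compression of
\[
|p|-\widetilde V+w,\qquad w=\sum_{i\le j}w_i,
\]
with the following properties.
\begin{itemize}
\item The kernel of $\widetilde V$ is that of $V$ multiplied by $\tilde\nu(\min(|p|,|q|))$. The function $\tilde\nu$ takes values in $[\nu_-,\bar\nu]$, is constant on each $[\rho,2\rho)$, and has jumps of size at most $\gamma$.
\item Each $w_i=P_{\ep_i}w_iP_{\ep_i}$ is self-adjoint, and $\|w_i\|_2\le\gamma\ep_i$.
\end{itemize}
Let $n(h)$ be the number of negative eigenvalues of $h$. The following lemmas hold for all sufficiently small $\gamma$, independently of $M$ and $j$. They are proved in Appendix \ref{onebody}.

\begin{lemma}\label{one}
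Let $h$ be $\gamma$-admissible at level $j$, and put $\ep=\ep_j$.
\begin{enumerate}
\item[(a)] For $E\ge\ep$ we have $\||p|^a1(|h|\le E)\|\le CE^a$. If also $\rho\ge8E$, then $\|P_\rho1(|h|\le E)\|_2\le C(E/\rho)^a$.
\item[(b)] We have $\tr1(|h|\le\ep/8)\le C$ and $\tr\big(\omega_\ep1(h<0)\big)\le C\ep$.
\item[(c)] For $E\ge8\ep$ we have $\|1(|h|>E)VQ_\ep|p|^{-1/2}\|_2\le C\ep E^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{count}
Let $h,h'$ be $\gamma$-admissible at levels $j<l$. Suppose that $h'$ extends $h$, in the sense that they share $\tilde\nu$ on $[\ep_j,\infty)$ and share $w_i$ for $i\le j$. Let $m_\pm$ count the negative eigenvalues of $(1\mp\eta)|p|-\widetilde V$ compressed to $\ep_l\le|p|<\ep_j$. If $C\gamma\le\eta\le1/2$, then
\[
m_--C\eta^{-2}\le n(h')-n(h)\le m_++C\eta^{-2}.
\]
\end{lemma}

\section{Proof of Theorems \ref{main} and \ref{TF}}

\subsection{Comparison theorem}
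Both results will follow from the next theorem, which is proved in Section \ref{RG}.

\begin{theorem}\label{compare}
There are $M$ and $C_*\ge1$ such that the following holds for small $\alpha$, with $\delta=C_*\alpha^{1/3}$ and $\gamma=M^2\delta$. There are $\gamma$-admissible operators $h_j$ at levels $j\ge0$, each extending the previous one, with these properties.
\begin{enumerate}
\item[(a)] Put $n_j=n(h_j)$ and $\nu_j=\nu-\alpha n_j$. Then $\tilde\nu=\nu$ on $[\ep_0,\infty)$ and $\tilde\nu=\nu_j$ on $[\ep_{j+1},\ep_j)$. Also $n_0=0$, $|n_{j+1}-n_j|\le C_M$, and $\nu_j\ge2/\pi-C\gamma$.
\item[(b)] Put $K_j^0=\dG(h_j)-\inf\operatorname{spec}\dG(h_j)$. There is a number-preserving unitary $U_j$ on $\cF_j$ such that
\begin{equation}\label{close}
\Big\|U_j^*\Big(\frac{K_j-e_j}{\ep_j}+1\Big)^{-1}U_j-\Big(\frac{K_j^0}{\ep_j}+1\Big)^{-1}\Big\|\le\delta .
\end{equation}
\end{enumerate}
\end{theorem}

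Put $\cN_j=\dG(P_{\ep_j})$. By Lemma \ref{one}(b), the number of particles and holes relative to the ground state of $K_j^0$ is at most $C(K_j^0/\ep_j+1)$. Hence \eqref{close} implies
\begin{equation}\label{gap}
K_j-e_j\ge\ep_j\big(c\min\{|\cN_j-n_j|,\delta^{-1}\}-1\big).
\end{equation}
In the rest of this section, constants may depend on $M$ and $C_*$.

\subsection{The flow of the charge}
Fix a small $\eta$ and a large integer $k$, and apply Lemma \ref{count} with $l=j+k$. Let $\alpha$ be small and $j\ge j_0(\eta)$. On $\ep_l\le|p|<\ep_j$, comparison of kernels and Kato's inequality give $\pm(\widetilde V-\nu_j/|x|)\le\eta|p|$.

We must therefore count the eigenvalues above $1\mp2\eta$ of convolution with $\nu_jq_\ell$ on an interval of length $k\log M$. Only $\ell=0$ contributes. By the Kac--Murdock--Szeg\H{o} theorem \cite{KMS}, their number per unit length tends to $(2\pi)^{-1}$ times the measure of the set where the symbol exceeds that level. The convergence is uniform in $\nu_j$, by monotonicity. Including spin, \eqref{mellin} gives
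\[
\frac{\nu_{j+k}-\nu_j}{\alpha k\log M}=-\frac2\pi s(\nu_j)+o(1),
\]
where first $\alpha\to0$, then $k\to\infty$, and then $\eta\to0$.

The first $j_0$ steps change $\nu_j$ by $O(\alpha)$. Solutions of \eqref{flow} are unique forward in time, since $s$ is non-decreasing. The Arzel\`a--Ascoli theorem now gives
\begin{equation}\label{nuflow}
\nu_j-y_\nu(\alpha j\log M)\to0,
\end{equation}
uniformly in $\nu$ and for bounded $\alpha j$. Lemma \ref{count} with $\eta=1/2$ shows that
\begin{equation}\label{mono}
2/\pi-C\gamma\le\nu_l\le\nu_j+C\alpha\qquad(l\ge j).
\end{equation}
Since $y_\nu$ reaches $2/\pi$ in bounded time, \eqref{nuflow} is uniform in all $j$.

Next fix $\alpha$ and take $\eta=C\gamma$. Suppose that $\nu_i\ge\frac2\pi(1+2\eta)$ for all large $i$. As Kato's inequality is sharp, the form $(1+\eta)|p|-\frac2\pi(1+2\eta)|x|^{-1}$ is negative on some $f$ with $\hat f\ge0$ compactly supported away from zero. The form $(1+\eta)|p|-\widetilde V$ is then negative on all dilates of $f$ to sufficiently small momenta. By \eqref{dyadic}, cross terms between widely separated dilates are negligible. Thus $m_-\to\infty$ as $l\to\infty$, which contradicts \eqref{mono}. Therefore $\liminf\nu_j\le\frac2\pi(1+2\eta)$, and \eqref{mono} gives
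\begin{equation}\label{nulimit}
\limsup_{j\to\infty}|\nu_j-2/\pi|\le C\alpha^{1/3}.
\end{equation}

\subsection{The core}
\begin{lemma}\label{number}
Let $\lambda\ge2$, and let $\Psi$ be a normalized $N$-particle state with $\langle K-e\rangle\le\lambda\ep_j$. Then $N\ge n_j-C\log\lambda$. If $\Psi\in\cF_j$, then also $N\le n_j+C\lambda$.
\end{lemma}

\begin{proof}
Let $i$ be the largest index with $\ep_i\ge\lambda\ep_j$. Then $|n_j-n_i|\le C\log\lambda$, and $\langle K_i-e_i\rangle\le C\ep_i$ by \eqref{lower}. By \eqref{gap}, $|\cN_i-n_i|\le C$ with probability at least $3/4$. Since $N\ge\cN_i$, the first claim follows. If $\Psi\in\cF_j$, then
\[
\langle N-\cN_i\rangle\le\sum_{\ep_j\le\rho<\ep_i}\rho^{-1}\langle\dG(\omega_{2\rho})\rangle\le C\lambda,
\]
and Markov's inequality gives the second claim.

If there is no such $i$, take $i=0$. Then $n_j\le C\log\lambda$ and $\langle\cN_0\rangle\le2\langle K_0\rangle/\ep_0\le C\lambda$, which suffices.
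\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Add $2N$ to \eqref{ham}, multiply by $R$, and rescale. The result is
\[
K+RN+\dG\big(\sqrt{p^2+R^2}-|p|\big).
\]
Choose $j$ with $\ep_{j+1}<R\le\ep_j$. The last term is non-negative, and at most $\dG(\omega_{\ep_j})$ on $\cF_j$. By \eqref{close}, some $n_j$-particle state in $\cF_j$ has $\langle K_j\rangle\le e_j+\ep_j$. Lemma \ref{apriori} therefore gives
\[
R\big(E(N_c)+2N_c\big)\le e+Rn_j+C\ep_j .
\]
So there is an $N_c$-particle state with $0\le\langle K-e\rangle\le C\ep_j+R(n_j-N_c)$. In particular $N_c\le n_j+C$. If $d=n_j-N_c>0$, Lemma \ref{number} gives $d\le C\log(C+d)$. We conclude that
\begin{equation}\label{core}
N_c=n_j+O(1),\qquad E(N_c)=e/R-n_j+O(1).
\end{equation}
Now \eqref{nuflow} proves \eqref{main1}, and \eqref{nulimit} proves \eqref{main2}.
\end{proof}

\subsection{The outer electrons}
\begin{proof}[Proof of Theorem \ref{TF}]
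We work in the units of \eqref{ham}. Fix a large constant $\Lambda$, let $R\le\min(1,\ep_0/\Lambda)$, and choose $j$ with $\ep:=\ep_j/R\in[\Lambda,M\Lambda)$. Formula \eqref{core} remains valid for this $j$. Put $P=P_\ep$, $Q=Q_\ep$, and $Z'=Z-n_j$, and let $B$ be the rescaled operator $(K_j-e_j)/R$.

Lemma \ref{number} gives $|\cN_j-n_j|\le C(1+B/\Lambda)$. For large $\Lambda$, the restriction $H^P$ of \eqref{ham} to $\cF(P\mathfrak h)$ thus satisfies
\[
H^P\ge E(N_c)+\tfrac12B-C .
\]
The trial state used above has $n_j$ particles, $\langle B\rangle\le C$, and $\langle H^P\rangle\le E(N_c)+C$.

Delete from \eqref{ham} all terms that move an electron between $P\mathfrak h$ and $Q\mathfrak h$. For $PuQ$, the proof of \eqref{inf} allows the smaller weight $\min(p^2,|p|^{-1/2})$. We apply it to the nucleus and to each electron position, and use $\alpha N\le2$. The deleted terms are then bounded by
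\begin{equation}\label{delete}
\eta\,\dG\big(\min(p^2,|p|^{-1/2})\big)+C_\eta .
\end{equation}
By \eqref{mult} and \eqref{phi} below, we may replace the potential that the $P$-electrons exert on the $Q$-electrons by $\alpha n_jV_R$, with error $C\alpha^{1/3}(B+1)$. Also $\tr Q(|x|^{-1}-V_R)Q\le C$. Hence, for every $\eta>0$ and small $\alpha$, \eqref{ham} differs from $H^P+H^Q$ by at most
\[
\eta\big(B+\dG(p^2Q)\big)+C_\eta .
\]
Here $H^Q$ is the Hamiltonian with a point nucleus of charge $Z'$, restricted to $\cF(Q\mathfrak h)$.

For the lower bound, make a second cut at a small momentum $\lambda$. Deleting the cross terms costs $\eta\,\dG(p^2Q)+C_{\eta,\lambda}$. Drop all repulsion involving electrons with $\lambda\le|p|<\ep$. By \eqref{inf}, these electrons contribute at least $-C_\lambda$. The others have kinetic energy at least $(1-\lambda^2-C\eta)p^2/2$. The Lieb--Simon theorem gives the lower bound, upon letting $\alpha\to0$ and then $\eta,\lambda\to0$.

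For the upper bound, take a neutral non-relativistic ground state of charge $Z'$. Its kinetic energy is $O(\alpha^2Z^{7/3})$. Apply \eqref{delete} to its Hamiltonian, and drop the terms involving $P$-electrons, which are non-negative for large $\Lambda$. Since $\sqrt{p^2+1}-1\le p^2/2$, the reduced state on $\cF(Q\mathfrak h)$ has
\[
\langle H^Q\rangle\le-C_{TF}\alpha^2Z'^{7/3}(1-C\eta-o(1)).
\]
Take its product with the core trial state. This has at most $Z$ electrons, and $E(N)$ is non-increasing. The upper bound follows.
\end{proof}

\section{Proof of Theorem \ref{compare}}\label{RG}

\subsection{Preliminaries}
Take $h_0=P_{\ep_0}(|p|-\nu V)P_{\ep_0}$, which is at least $|p|/2$, and $U_0=1$. On $N$ particles, $0\le K_0-K_0^0\le C\alpha NK_0^0$ and $K_0^0\ge N\ep_0/2$. So \eqref{close} holds for $j=0$ with error $C\alpha$.

Put $\kappa=1/20$. We include in the induction that $U_j=e^{-S_1}\cdots e^{-S_j}$. Here each $S_i=-S_i^*$ preserves the particle number and acts only on the modes in a subspace $\mathfrak a_i\subset P_{\ep_i}\mathfrak h$, and
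\begin{equation}\label{Shyp}
\|S_i\|\le M^{2\kappa}\delta,\qquad\|1_{\mathfrak a_i}VQ_{\ep_i}|p|^{-1/2}\|_2\le M^{-1/5}\ep_i^{1/2}.
\end{equation}

Assume all statements up to level $j$, and rescale so that $\ep_j=1$. Put $P=P_1$, $Q=P_{1/M}-P_1$, $U=U_j$, and
\[
B=U^*(K_j-e_j)U,\qquad B_0=K_j^0,\qquad Y=(B+1)^{-1}-(B_0+1)^{-1}.
\]
We set $Y=0$ on sectors with more than $Z$ particles. Then $\|Y\|\le\delta$, and $Y$ acts only on the modes in $P\mathfrak h$.

Let $\hat h$ be the extension of $h_j$ to level $j+1$ with coupling $\nu_j$ and $w_{j+1}=0$. It is $\gamma$-admissible for small $\alpha$. Put
\begin{gather*}
T=-\nu_jPVQ,\qquad I=\dG(T+T^*),\qquad D=\dG\big(Q(|p|-\nu_jV)Q\big),\\
H=B+D+U^*IU,\qquad H_0=B_0+D+I=\dG(\hat h)+\text{const}.
\end{gather*}

\emph{Relative bounds.} Let $\cM_P=\dG(\omega_1P)$ and $\cM_Q=\dG(|p|Q)$. Lemmas \ref{apriori} and \ref{one}(b), and \eqref{inf}, give
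\[
U^*\cM_PU\le C(B+1),\qquad\cM_P\le C(B_0+1),\qquad\cM_Q\le2D+C .
\]
Write $T=\omega_1^{1/2}T_0\omega_1^{1/2}$, so that $\|T_0\|_4\le C$. For any operator of this form from $Q\mathfrak h$ to $P\mathfrak h$, expanding the square in first quantization gives
\[
\|\dG(T)\Phi\|^2,\ \|\dG(T^*)\Phi\|^2\le\|T_0\|^2\langle\Phi,(\cM_P+1)(\cM_Q+1)\Phi\rangle .
\]
We split off the large singular values of $T_0$. This gives $I=I_1+I_2$, where $I_1$ has at most $C_\eta$ terms, $\|I_1\|\le C_\eta$, and
\begin{equation}\label{rel}
\|I_2\Phi\|\le\eta\|(B_0+D+C)\Phi\|,\qquad\|U^*I_2U\Phi\|\le\eta\|(B+D+C)\Phi\| .
\end{equation}
Thus $H$ has the graph norm of $B+D$, and $H_0$ that of $B_0+D$, uniformly in $M$. Also $E_0:=\inf\operatorname{spec}H_0$ satisfies $|E_0|\le C$.

\emph{The effect of $U$ on $I$.} For $f\in Q\mathfrak h$, put $C(f)=U^*a^*(Tf)U-a^*(Tf)$, where $a^*(\cdot)$ is the creation operator. Then
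\[
\|C(f)\|\le C\sum_{i\le j}\|S_i\|\,\|1_{\mathfrak a_i}Vf\| .
\]
For $i=j$ we use \eqref{Shyp}. For $i<j$, \eqref{dyadic} gives $\|P_{\ep_i}VQ|p|^{-1/2}\|_2\le CM^{-(j-i)/2}$. For large $M$, the Cauchy--Schwarz inequality yields an operator $G$ with
\begin{equation}\label{G}
\|C(f)\|\le\|G|p|^{1/2}f\|,\qquad\|G\|_2\le\delta .
\end{equation}
In any orthonormal basis $(f_m)$ of $Q\mathfrak h$,
\[
J:=U^*IU-I=\sum_mC(|p|^{-1/2}f_m)\,a(|p|^{1/2}f_m)+\text{h.c.}
\]
The anticommutation relations and \eqref{G} give
\begin{equation}\label{J}
\|J\Phi\|\le C\delta\|(\cM_Q+1)^{1/2}\Phi\|,\qquad\|U^*I_1U-I_1\|\le C_\eta\delta .
\end{equation}

\subsection{Linearization}
We write $A\approx A'$ if $\|A-A'\|\le(CM^{-\kappa/2}+o(1))\delta$. Here $o(1)\to0$ as $\alpha\to0$ at fixed $M$ and $C_*$, uniformly in $j$. Put
\[
\cK=M(H_0-E_0),\qquad\cR_0=(\cK+1)^{-1},\qquad\cR=\big(M(H-E_0)+1\big)^{-1},\qquad\Pi_E=1(\cK\le E).
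\]
For $u,v$ in the domains of $H$ and $H_0$, respectively,
\[
\langle u,H_0v\rangle-\langle Hu,v\rangle=\langle(B+1)u,Y(B_0+1)v\rangle-\langle u,Jv\rangle .
\]
Hence $\|(H+C)^{-1}-(H_0+C)^{-1}\|\le C\delta$. In particular $H\ge E_0-C\delta$, so $\cR$ exists. Moreover,
\begin{equation}\label{resolvent}
\cR-\cR_0=M\cR\big[(B+1)Y(B_0+1)-J\big]\cR_0,\qquad\|\cR-\cR_0\|\le C_M\delta .
\end{equation}
We claim that
\begin{equation}\label{linear}
\cR\approx\cR_0-\cR_0X\cR_0,\qquad X:=M\big[J-(B_0+1)Y(B_0+1)\big].
\end{equation}

The norms of $(B+1)\cR\Pi_M^\perp$ and $(B_0+1)\cR_0\Pi_M^\perp$ are at most $C/M$, and $\|J\cR_0\Pi_M^\perp\|\le C\delta/M$. Between two factors $\Pi_M^\perp$, both $\cR-\cR_0$ and $\cR_0X\cR_0$ are therefore $O(\delta/M)$. By self-adjointness, it remains to prove \eqref{linear} multiplied by $\Pi_M$ on the right. In view of \eqref{resolvent}, it suffices to show that
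\begin{equation}\label{suffices}
\big\|\big[\cR(B+1)-\cR_0(B_0+1)\big]Y(B_0+1)\cR_0\Pi_M\big\|=o(1)\,\delta .
\end{equation}

Let $\chi=\min\{(\dG(Q)/\lambda-1)_+,1\}$ with $\lambda$ large. It commutes with $Y$, $B_0$, and $D$. Since $I$ changes $\dG(Q)$ by one, the relative bounds give
\[
\|\chi(B_0+1)\cR_0\Pi_M\|\le C\|(H_0+C)\chi\cR_0\Pi_M\|\le C\|\chi\Pi_M\|+C\|[I,\chi]\cR_0\|\le C_M\lambda^{-1/2}.
\]
On the range of $1-\chi$ we have $|D|\le C\lambda$. There we use
\[
\cR(B+1)=M^{-1}(1-\cR)+\cR(1+E_0-D-U^*IU)
\]
and its analogue for $\cR_0$. By \eqref{rel}, \eqref{J}, and \eqref{resolvent}, the bracket in \eqref{suffices} times $1-\chi$ has norm at most $C_M(\lambda\delta+\eta+C_\eta\delta)$. Letting $\delta\to0$, and then $\eta\to0$ and $\lambda\to\infty$, proves \eqref{suffices}.

\subsection{Contraction}\label{contract}
Make the particle--hole transformation for $\hat h$. Denote the new vacuum by $\Omega$ and the new annihilation operators by $b(f)$. Then $\cK=\dG(k)$ with $k=M|\hat h|$. By Lemma \ref{one}(b), $\dG(k+1)\le C(\cK+1)$.

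\emph{Commutators.} Define $L\ge0$ by
\[
\|Lf\|^2=\|P_{1/2}f\|^2+\|P\hat hf\|^2+\|TQ_{1/2}f\|^2+\delta^{-2}\|G|p|^{1/2}Qf\|^2 .
\]
We have $\|TQ_{1/2}|p|^{-a}\|_2\le C$ by \eqref{dyadic}. Lemma \ref{one}(a) therefore gives
\begin{equation}\label{L}
\|L\,1(k\le E)\|_2\le C(E/M)^a\qquad(1\le E\le M/16).
\end{equation}
Let $\operatorname{ad}_f$ denote the graded commutator with $a(f)$ or $a^*(f)$. We claim that, for all $r\ge0$,
\begin{equation}\label{ad}
\big\|(\cK/M+1)^{-1}\operatorname{ad}_{f_1}\cdots\operatorname{ad}_{f_r}(X)\,\Omega\big\|\le C^{r+1}M\delta\prod_{m=1}^r\|Lf_m\| .
\end{equation}
For the term containing $Y$, each $f_m$ may be replaced by $Pf_m$. Expand the commutators into $2^r$ products, and use $\|(B_0+1)(\cK/M+1)^{-1}\|\le C$ together with
\[
\|(B_0+1)a^\#(Pf)(B_0+1)^{-1}\|\le\|Pf\|+\|h_jPf\|\le C\|Lf\| .
\]
The last step holds because $h_jPf=P\hat hf-Tf$.

For the term $J$, use the Leibniz rule. A commutator falling on a factor $C(\cdot)$ costs $2\|Pf_m\|$. At most one commutator falls on the other factor. Summation over the basis then produces $C(Qf_m)$ or its adjoint, which has norm at most $\delta\|Lf_m\|$. If none falls there, the sum is bounded as in \eqref{J}. This proves \eqref{ad}.

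\emph{The one-body part.} Put
\[
E_1=M^{1-\kappa},\qquad E_2=M^{1/2},\qquad E_3=M^{2\kappa}.
\]
Between vectors with finitely many quasi-particles, all with $k\le2E_1$, the form $X$ equals its Wick expansion $\sum X_{i,l}$. Here $X_{i,l}$ has $i$ creation and $l$ annihilation operators. Up to a sign, its kernel is $1/(i!\,l!)$ times the vacuum expectation of an $(i+l)$-fold commutator of $X$. Only even $i+l$ occur.

Summing \eqref{L} over dyadic energies gives
\[
\beta^2:=\|L(k+1)^{-1/2}1(k\le2E_1)\|_2^2\le CM^{2\theta-1}.
\]
By \eqref{ad} and the Cauchy--Schwarz inequality,
\begin{equation}\label{wick}
|\langle\Phi,X_{i,l}\Phi'\rangle|\le CM\delta(C\beta)^{i+l}\|(\cK+1)^{i/2}\Phi\|\,\|(\cK+1)^{l/2}\Phi'\| .
\end{equation}
Since $X$ preserves the particle number, its terms with $i+l\le2$ add up to
\begin{equation}\label{w}
X_{\le2}=M\,\dG(w_{j+1})+\text{const},\qquad\|w_{j+1}\|_2\le C\delta,
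\end{equation}
in the original representation. The norm bound follows from \eqref{L} and \eqref{ad}. This defines $w_{j+1}$. Put $X'=X-X_{\le2}$. It also satisfies \eqref{ad} for modes with $k\le2E_1$.

\emph{The remainder.} We estimate $\cR_0X'\cR_0$ in three blocks. First, $\beta^2E_1$ is small, so summing \eqref{wick} over $i+l\ge4$ gives
\begin{equation}\label{block1}
\|\Pi_{2E_1}\cR_0X'\cR_0\Pi_{2E_1}\|\le CM\delta\beta^4E_1\le CM^{4\theta-\kappa}\delta\le CM^{-\kappa/2}\delta .
\end{equation}
Second, we use $\|(\cK/M+1)^{-1}(X-X_{0,0})(\cK/M+1)^{-1}\|\le CM\delta$, and \eqref{wick} for the quadratic terms. This gives
\[
\|\Pi_{2E_1}^\perp\cR_0X'\cR_0\Pi_{E_3}^\perp\|\le C\delta\Big(\frac M{E_1E_3}+\frac{M^{2\theta}}{E_3}\Big)\le CM^{-\kappa}\delta .
\]

The third block, $\Pi_{2E_1}^\perp\cR_0X'\cR_0\Pi_{E_3}$, need not be small, and we remove it by a rotation. Write the Fock space as $\cF_>\otimes\cF_<$, according to $k>E_2$ or $k\le E_2$. Vectors in the range of $\Pi_{E_3}$ have the form $\Omega_>\otimes\phi$, where $\phi$ has at most $CE_3$ quasi-particles.

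Expand $X'(\Omega_>\otimes\phi)$ in Wick order on $\cF_<$ only. The term of degree zero is $\xi_0\otimes\phi$, where $\xi_0\otimes\Omega_<$ is the component of $X'\Omega$ along $\Omega_<$. Apply $(\cK/M+1)^{-1}$ to the terms of degree $r\ge1$. By \eqref{L} and \eqref{ad}, their norm is at most
\[
CM\delta\big(C(E_2/M)^aE_3^{1/2}\big)^r\|\phi\| .
\]
Since $\|\Pi_{2E_1}^\perp\cR_0(\cK/M+1)\|\le C/E_1$, they contribute at most $CM^{2\kappa-a/2}\delta$, which is negligible.

Let $\cK_>$ be the part of $\cK$ acting on $\cF_>$. Define
\[
\xi=\cK_>^{-1}1(\cK_>>E_1)\,\xi_0,\qquad A=|\xi\rangle\langle\Omega_>|\otimes1,\qquad S_{j+1}=A-A^* .
\]
Then $\|A\|\le CM^\kappa\delta$ by \eqref{ad}. We compare $\Pi_{2E_1}^\perp\cR_0(\xi_0\otimes\phi)$ with $\xi\otimes\phi$. Both vanish where $\cK_>\le E_1$. Where $E_1<\cK_>\le2E_1$, both are negligible by \eqref{block1} applied to $\Omega$. Where $\cK_>>2E_1$, they differ by at most $C(E_3/E_1)\|\xi\|\|\phi\|$. So the third block is $\approx A\cR_0\Pi_{E_3}$.

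Finally, $\|A\cR_0\Pi_{E_3}^\perp\|\le\|A\|/E_3$ and $\|\cR_0A\|\le\|A\|/E_1$ are negligible. Adding the blocks and their adjoints, we obtain
\begin{equation}\label{rotation}
\cR_0X'\cR_0\approx A\cR_0+\cR_0A^*\approx[S_{j+1},\cR_0].
\end{equation}
Terms of second order in $S_{j+1}$ and $X_{\le2}$ are $O(C_M\delta^2)$. Thus \eqref{linear} and \eqref{rotation} give
\begin{equation}\label{contracted}
e^{S_{j+1}}\cR\,e^{-S_{j+1}}\approx(\cK+X_{\le2}+1)^{-1}.
\end{equation}
The operator $S_{j+1}$ preserves the particle number and acts only on the spectral subspace $\mathfrak a_{j+1}=\{k>E_2\}$. For large $M$, \eqref{Shyp} follows from Lemma \ref{one}(c), since $E_2^{-1/2}=M^{-1/4}$.

\subsection{End of the proof of Theorem \ref{compare}}
We now replace $H$ by $U^*(K_{j+1}-e_j)U$, sector by sector.

If $|N-n_j|\le\alpha^{-2/3}$, the coupling in Lemma \ref{screen} differs from $\nu_j$ by at most $2\alpha^{1/3}$. By that lemma, Lemma \ref{apriori}, and \eqref{inf}, the two operators differ by a relative form bound $C_M\alpha^{1/3}$. The replacement changes $\cR$ by at most $C_M\alpha^{1/3}$.

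If $|N-n_j|>\alpha^{-2/3}$, we use that both operators are at least $\frac12B+\frac12\cM_Q-C$, by \eqref{lower} and \eqref{inf}. On this sector either $\dG(Q)$ or $|\cN_j-n_j|$ exceeds $\frac12\alpha^{-2/3}$. By \eqref{gap}, both operators are then at least $c/\delta$ for small $\alpha$. Both rescaled resolvents are $O(\delta/M)$.

So \eqref{contracted} holds for the true operator with total error
\[
\big(CM^{-\kappa/2}+o(1)\big)\delta+C_M\alpha^{1/3}.
\]
Choose $M$ large, then $C_*$ large, and then $\alpha$ small. The error is at most $\delta/10$, for every $j$.

Put $h_{j+1}=\hat h+w_{j+1}$ and $U_{j+1}=Ue^{-S_{j+1}}$. By \eqref{w}, $\|w_{j+1}\|_2\le CM\delta\ep_{j+1}\le\gamma\ep_{j+1}$, so $h_{j+1}$ is $\gamma$-admissible. Lemma \ref{count} with $\eta=1/2$ and \eqref{dyadic} give $|n_{j+1}-n_j|\le C_M$. In particular $n_{j+1}\le Z$.

Now $\cK+X_{\le2}$ equals $M\,\dG(h_{j+1})$ plus a constant, and its infimum is $o(1)$. The infimum of the true rescaled operator differs from it by at most $\delta/5$. Subtracting from each operator its own infimum proves \eqref{close} at level $j+1$.

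It remains to bound $\nu_{j+1}$ from below. Take $\eta=C\gamma$ and suppose that $\nu_{j+1}<\frac2\pi(1-\eta)$. Let $i\ge1$ be the smallest index such that $\nu_i,\dots,\nu_{j+1}$ all satisfy this inequality. Between levels $i$ and $j+1$ we have $m_+=0$, by comparison of kernels and Kato's inequality. Lemma \ref{count} gives $n_{j+1}\le n_{i-1}+C_M+C\eta^{-2}$. Since $\gamma\ge\alpha^{1/3}$, it follows that $\nu_{j+1}\ge2/\pi-C\gamma$. This closes the induction. \qed

\section{Proof of Lemmas \ref{apriori} and \ref{screen}}\label{manybody}

\emph{Localization.} Let $\chi^2+\bar\chi^2=1$ be a smooth partition with $\bar\chi=0$ for $|x|\le1$ and $\bar\chi=1$ for $|x|\ge2$. Put $\chi_r=\chi(\cdot/r)$, $\bar\chi_r=\bar\chi(\cdot/r)$, and $t_r=\dG(\bar\chi_r|p|\bar\chi_r)$. The localization formula of Lieb and Yau \cite{LY} states that $\chi_r|p|\chi_r+\bar\chi_r|p|\bar\chi_r=|p|+L_r$, where
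\[
L_r(x,y)=\frac{|\chi_r(x)-\chi_r(y)|^2+|\bar\chi_r(x)-\bar\chi_r(y)|^2}{2\pi^2|x-y|^4}.
\]
The Schur test with the function $\min(|x|/r,1)^{-1/2}$ gives
\[
L_r+\nu\bar\chi_r^2V\le u_r:=Cr^{-1}\min\{(|x|/r)^{1/2},r/|x|\}.
\]
Localize every electron. The inner electrons have energy at least $e$, and we drop the remaining repulsion. Thus $t_r\le K-e+\dG(u_r)$. Apply Daubechies' inequality on $\{|x|\ge r\}$ and on each dyadic shell inside it. This gives
\[
t_r\le K-e+C_\eta r^{-1}+\eta\sum_{m\ge1}2^{-3m/2}\,t_{2^{-m}r}.
\]
In a state of finite kinetic energy, $y=\sup_{r\le r_0}\langle t_r\rangle/(\langle K-e\rangle+1/r)$ is finite for every $r_0$. The last inequality shows $y\le C_\eta+C\eta y$. Hence
\begin{equation}\label{t}
t_r\le C(K-e+1/r).
\end{equation}
The operator $Q_\rho(1-\bar\chi_{1/\rho})$ has bounded $2$-norm. So $\dG(|p|Q_\rho)\le2t_{1/\rho}+C\rho$. Since $\omega_\rho\le C\sum_{m\ge0}2^{-3m/2}|p|Q_{2^m\rho}$, the first claim of Lemma \ref{apriori} follows.

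\emph{The interaction.} Put $\ep=\ep_j$, $P=P_\ep$, $Q=Q_\ep$, and $u_y=|x-y|^{-1}$. Let $F_k(u)$ be the sum of $[u]_\ep$ over all electrons other than the $k$-th. Then
\begin{equation}\label{split}
K-K_j=\dG(|p|Q)-\nu\,\dG([V]_\ep)+\frac\alpha2\sum_k\Big(F_k(u_{x_k})+P^{(k)}F_k(u_{x_k})P^{(k)}\Big),
\end{equation}
where $P^{(k)}$ acts on the $k$-th electron. By \eqref{inf} and $\alpha N\le2$,
\[
\pm\big(K-K_j-\dG(|p|Q)\big)\le\eta\,\dG(\omega_\ep)+C_\eta\ep .
\]
Evaluating this in an approximate minimizer of $K$ gives $e_j\le e+C\ep$. On $\cF_j$ we therefore have $\dG(\omega_\ep P)\le C(K_j-e_j+\ep)$. Taking $\eta$ small proves \eqref{lower}, and with it Lemma \ref{apriori}.

Next put $\varphi(y)=\min\{\ep(1+|y|),1\}^{1/2}$. On at most $N$ particles,
\begin{equation}\label{mult}
\|\dG([V]_\ep)\|\le C\ep N^{2/3},\qquad\|\dG([u_y-V]_\ep)\|\le C\ep N^{2/3}\varphi(y).
\end{equation}
The same bounds hold with $Q\cdot Q$ in place of $[\,\cdot\,]_\ep$. To see this, note that $\|[u]_\ep\|_2\le C\ep^{3/2}\|u\|_{L^2}$. For $u=V$ or $u_y$, use this within distance $N^{1/3}/\ep$ of the center, and use the supremum norm outside. For $\varphi(y)<1$, use instead $\|u_y-V\|_{L^2}\le C(1+|y|)^{1/2}$.

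Replace $u_{x_k}$ by $V$ in \eqref{split}, and then remove the factors $P^{(k)}$. The last sum becomes $\alpha(N-1)\dG([V]_\ep)$. By \eqref{mult} and $P\varphi P\le2\varphi+2Q$, the error is at most $C\alpha^{1/3}\ep\,\dG(\varphi+Q)$. Lemma \ref{screen} thus follows from
\begin{equation}\label{phi}
\dG(\varphi+Q)\le C(K-e+\ep)/\ep'\qquad\text{on }\cF(P_{\ep'}\mathfrak h),\quad\ep'\le\ep .
\end{equation}

The term $Q$ in \eqref{phi} is covered by Lemma \ref{apriori}. For $\varphi$ we distinguish three regions.
\begin{itemize}
\item Daubechies' inequality gives $K\ge\frac12\dG(|p|)-C$. Since $e\le0$, the unit ball contains at most $C(K-e+1)$ electrons.
\item By \eqref{t} and Daubechies' inequality, a shell $r\le|x|<2r$ contains at most $C(r(K-e)+1)$ electrons. We sum this over dyadic $1\le r\le2/\ep$ with the weights $(\ep r)^{1/2}$.
\item For $f=P_{\ep'}f$ and $r=1/\ep$,
\[
\|\bar\chi_rf\|^2\le\||p|^{1/2}\bar\chi_rf\|^2/\ep'+\|Q_{\ep'}(1-\bar\chi_r)f\|^2 .
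\]
So at most $t_r/\ep'+C$ electrons have $|x|\ge2/\ep$.
\end{itemize}
Together these prove \eqref{phi}. \qed

\appendix
\section{Proof of Lemmas \ref{one} and \ref{count}}\label{onebody}

\emph{A weighted inequality.} We first show that, for small $\gamma$,
\begin{equation}\label{weighted}
\||p|^af\|\le C\big\||p|^{a-1}(|p|-\widetilde V+w)f\big\| .
\end{equation}
For an operator $u$ write $u^\flat=|p|^{a-1}u|p|^{-a}$. Let $\mathcal C=(|x|^{-1})^\flat$ and $y\in[\nu_-,\bar\nu]$.

The operator $1-y\mathcal C$ is invertible. For $\ell\ge1$ this follows from the choice of $\theta$. For $\ell=0$ we need $z\coth(\pi z/2)\ne y$ when $|\operatorname{Im}z|=\theta$. We have
\[
z\coth\frac{\pi z}2=\frac2\pi+\frac4\pi\sum_{m\ge1}\frac{z^2}{z^2+4m^2}.
\]
On these lines the function is real only at $z=\pm i\theta$, where it is less than $\nu_-$.

By \eqref{dyadic}, the dyadic blocks of $\mathcal C$, $V^\flat$, and $\widetilde V^\flat$ are compact and decay exponentially away from the diagonal. The blocks of $V^\flat$ tend to zero at high momenta, and those of $V^\flat-\mathcal C$ tend to zero at low momenta. Hence $P_1\mathcal CQ_1$ is compact, and
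\[
1-yV^\flat=P_1+Q_1(1-y\mathcal C)Q_1+\text{compact}.
\]
It follows that $\|g\|\le C\|(1-yV^\flat)g\|+\|Fg\|$ with $F$ compact.

To remove $F$, we show that the kernel is trivial. Suppose that $f\in\dot H^a$ and $|p|f=yVf$. Hardy's inequality gives $|x|^{1/2}Vf\in L^2$, so $f\in\dot H^{1/2}$. The function $f(\lambda x)$ solves the same equation with potential $\lambda V(\lambda x)$. Therefore
\[
\int\big(\lambda V(\lambda x)-V(x)\big)\overline{f(\lambda x)}f(x)\,dx=0 .
\]
Divide by $\lambda-1$ and let $\lambda\to1$. Since $V+x\cdot\nabla V=\int_{|x'|>|x|}\mu(x')|x'|^{-1}dx'$ is non-negative, and positive near zero, both $f$ and $|p|f$ vanish on a ball. The harmonic extension $e^{-t|p|}f$ then has zero Cauchy data on that ball, so $f=0$. Thus $1-yV^\flat$ is bounded below in norm, uniformly in $y$ by compactness.

Now take a partition $\sum\zeta_m^2=1$ in the dyadic index, with supports of length $O(\lambda)$ and slopes $O(1/\lambda)$. Apply the last bound to each $\zeta_mg$, with $y$ a value of $\tilde\nu$ on its support. By the off-diagonal decay, the commutators contribute $C\lambda^{-1}\|g\|$ after summing squares. Freezing $\tilde\nu$ contributes $C\gamma\lambda\|g\|$. Finally,
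\[
|\langle g',w^\flat g\rangle|\le\gamma\sum_i\ep_i^{1-a}\|P_{\ep_i}|p|^{a-1}g'\|\;\ep_i^a\|P_{\ep_i}|p|^{-a}g\|\le C\gamma\|g'\|\|g\| .
\]
Choosing $\lambda$ large and then $\gamma$ small proves \eqref{weighted}.

\begin{proof}[Proof of Lemma \ref{one}]
Apply \eqref{weighted} to $P_\rho f$, where $\rho\ge\ep$. By \eqref{dyadic}, the matrix elements across $|p|=\rho$ contribute at most $C\rho^a\|f\|$. Thus
\[
\||p|^af\|\le C\big(\rho^{a-1}\|hf\|+\rho^a\|f\|\big).
\]
Taking $\rho$ comparable to $E$ gives the first claim in (a).

Let $\Pi$ be a spectral projection of $h$ with $h\Pi\le\rho/8$. For $\sigma\in\{\rho/2,\rho,2\rho\}$,
\[
|p|\,1_\sigma\Pi-1_\sigma\Pi\,h=1_\sigma(\widetilde V-w)\Pi .
\]
The two spectra on the left lie in half-lines separated by $c\rho$. Hence $\|1_\sigma\Pi\|\le C\rho^{-1}\|1_\sigma(\widetilde V-w)\Pi\|$ in every Schatten norm. We use this first in the $4$-norm, with \eqref{dyadic}. We then use it in the $2$-norm for $\sigma=\rho$, estimating the three adjacent blocks of $\widetilde V$ by H\"older's inequality. The result is
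\[
\|1_\rho\Pi\|_2\le C\sum_{\sigma\le\rho}\frac\sigma\rho\,\|P_\sigma\Pi\| .
\]
For $\Pi=1(|h|\le E)$ we have $\|P_\sigma\Pi\|\le C(\max(E,\ep)/\sigma)^a$. Summation gives the rest of (a) and the first claim in (b). For $\Pi=1(h<0)$ we get $\|1_\rho\Pi\|_2\le C$, which gives the second claim in (b).

For (c), let $\ep=1$ and $\Pi=1(|h|>E)$. For $\rho\le E/4$, the same identity, solved by a Neumann series, gives $\|\Pi1_\rho\|_4\le C\rho/E$. By \eqref{dyadic}, $\|1_\rho VQ_1|p|^{-1/2}\|_4\le C\rho^{-1/2}$, and this holds in the $2$-norm if $\rho\ge2$. The norm in (c) is therefore at most
\[
C\sum_{\rho\le E/4}\rho^{1/2}/E+C\sum_{\rho>E/4}\rho^{-1/2}\le CE^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Let $\ep_j=1$, $P=P_1$, and $Q=P_{\ep_l}-P$. Then $\|Ph'P-h\|\le\gamma$ and $\pm QwQ\le C\gamma|p|Q$. The operator $F=Ph'Q|p|^{-1/2}$ has $\|F\|_4\le C$, and
\[
\pm(Ph'Q+Qh'P)\le\tfrac\eta2|p|Q+\tfrac2\eta FF^* .
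\]
The last term is at most $P/16$ plus an operator of rank at most $C\eta^{-2}$. Up to operators of this rank, $h'$ therefore lies between the two operators
\[
\big(h\mp\tfrac18\big)\oplus Q\big((1\mp\eta)|p|-\widetilde V\big)Q .
\]
By Lemma \ref{one}(b), $|n(h\mp\frac18)-n(h)|\le C$. The min-max principle finishes the proof.
\end{proof}

\end{document}
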